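\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\St}{{\rm St}}
\newcommand{\Zh}{\mathbb{Z}[\frac12]}

\begin{document}

\title{Daisy cubes and non-unimodal cubical $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley asked whether Adin's cubical $h$-vector $(h^c_0,\ldots,h^c_d)$ is unimodal for every Gorenstein* cubical complex of dimension $d-1$. It is proved that the answer is negative over every field of characteristic other than $2$. For $d=6,10,14,\ldots$ a cubical decomposition of the projective space $\mathbb{RP}^{d-1}$ with $h^c_{d/2}<h^c_{d/2-1}$ is constructed. The first of these has the cubical $h$-vector $(32,5743,7480,7458,7480,5743,32)$. The construction modifies a sphere along stars of faces, which are daisy cubes, and uses the formula of Klav\v zar and Mollard for their cube polynomial. It is also proved that for every even $d\ge 6$ the difference $h^c_{d/2}-h^c_{d/2-1}$ is unbounded from below on Gorenstein* cubical manifolds.
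\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05E45, 52B05, 05C31

\section{Introduction}
\label{sec:intro}

In this paper we show that the cubical generalized lower bound inequalities fail for Gorenstein* complexes. Adin~\cite{adin-1996} assigned to every cubical complex of dimension $d-1$ a vector $(h^c_0,\ldots,h^c_d)$ that plays the role of the $h$-vector of a simplicial complex. He proved that it is nonnegative for shellable complexes and symmetric for Eulerian ones, and he asked whether
\begin{equation}
\label{eq:glb}
h^c_0\le h^c_1\le \cdots \le h^c_{\lfloor d/2\rfloor}
\end{equation}
holds for the boundary of every cubical $d$-polytope. In his list of positivity problems, Stanley~\cite[Problem 8(b)]{stanley-2000} asked whether~\eqref{eq:glb} holds for every Gorenstein* cubical complex.

The first inequality in~\eqref{eq:glb} was proved for polytopes by Blind and Blind~\cite{blind-1990} and for all pseudomanifolds by Klee~\cite{klee-2011}. The second one, for polytopes, was conjectured by Jockusch~\cite{jockusch-1993}. Klee also established~\eqref{eq:glb} for $4$-dimensional spheres, as well as the last inequality for polytopes of odd dimension $d$. Constructions of spheres in~\cite{babson-1997} and of polytopes in~\cite{adin-2019} show that no stronger linear inequalities can hold. As far as we know, no Gorenstein* complex violating~\eqref{eq:glb} has been found before.

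Our tool comes from the work of Klav\v zar and Mollard~\cite{klavzar-2019} on daisy cubes. They showed that all the cubes of a daisy cube can be counted from the distances of its vertices to the center. In a subcomplex of a hypercube the star of each face is a daisy cube. Their formula then shows that faces of dimension larger than $d/2$ can be removed from a sphere, by a local modification, without changing $h^c_{d/2}-h^c_{d/2-1}$. We use this freedom to separate antipodal vertices of a zonotope so well that the antipodal quotient becomes a cubical complex.

Our examples are closed manifolds with the rational homology of a sphere, but their integral homology has $2$-torsion. They therefore do not decide~\eqref{eq:glb} for polytopes, for spheres, or in characteristic $2$.

The paper has the following plan. The present section ends with definitions. In Section~\ref{sec:pillows} we describe the local modification and compute its effect. In Section~\ref{sec:projective} we construct the cubical projective spaces that answer Stanley's question (Theorem~\ref{thm:projective}). In the last section we obtain arbitrarily large violations of~\eqref{eq:glb} for every even $d\ge 6$ (Theorem~\ref{thm:all-even}).

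A {\em cubical complex} $K$ is a finite family of nonempty sets of vertices, called {\em faces}, with two properties. First, the intersection of two faces is a face or is empty. Second, every face $F$ admits a bijection with some $\{0,1\}^j$ under which the faces contained in $F$ correspond to the subcubes; here $j=\dim F$. Thus $K\cup\{\emptyset\}$ is a cubical meet-semilattice. Maximal faces are {\em facets}. We identify faces with solid cubes and $K$ with the resulting polyhedron. Subcomplexes of $[0,1]^n$ are cubical complexes, and so are products of cubical complexes. If $K$ has $f_j$ faces of dimension $j$, then its {\em cube polynomial} is $C_K(x)=\sum_{j\ge 0}f_jx^j$.

Let $\dim K=d-1$. The {\em short cubical $h$-vector} of $K$ is given by
$$h^{sc}_K(t)=\sum_{i=0}^{d-1}h^{sc}_it^i=(1-t)^{d-1}\,C_K\!\left(\frac{2t}{1-t}\right),$$
and the {\em cubical $h$-vector} by $h^c_0=2^{d-1}$ and $h^c_i+h^c_{i+1}=h^{sc}_i$ for $0\le i\le d-1$. We set $g^c_k=h^c_k-h^c_{k-1}$ for $1\le k\le d$.

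All manifolds and homeomorphisms will be piecewise linear; see~\cite{rourke-1972} for the standard facts about balls and collars that we use. A {\em cubical manifold} is a cubical complex that is a closed manifold. A cubical complex is {\em Gorenstein*} over a field if, in its barycentric subdivision, the link of every simplex (the empty one included) has over this field the homology of a sphere of the dimension of that link. Finally, a {\em $\Zh$-sphere} is a cubical manifold that has the homology of a sphere of its own dimension over every field of characteristic other than $2$. It is clearly Gorenstein* over each of these fields.

\section{Daisy cubes, stars, and pillows}
\label{sec:pillows}

It is convenient to read the numbers $g^c_k$ directly from the cube polynomial. For a polynomial $p$ let $\gamma_{d,k}(p)$ be defined by the power series expansion
\begin{equation}
\label{eq:gamma}
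\sum_{k\ge 1}\gamma_{d,k}(p)\,t^{k-1}=\frac{(1-t)^d}{1+t}\;p\!\left(\frac{2t}{1-t}\right).
\end{equation}
Then $\gamma_{d,k}$ is linear in $p$. If $\dim K=d-1$, then $\sum_k h^c_kt^k$ agrees with $(2^{d-1}+t\,h^{sc}_K(t))/(1+t)$ up to degree $d$. Multiplying by $1-t$ we get
\begin{equation}
\label{eq:g}
g^c_k(K)=(-1)^k2^d+\gamma_{d,k}(C_K),\qquad 1\le k\le d\,.
\end{equation}
Note that $x=2t/(1-t)$ gives $x+1=(1+t)/(1-t)$ and $x+2=2/(1-t)$.

\begin{lemma}
\label{lem:gamma}
Let $0\le d-j<k\le j$. If $p$ and $q$ are polynomials and $\deg p\le d-j$, then
$$\gamma_{d,k}\big((x+2)^jp(x)+x^jq(x)\big)=(-1)^{k-1}2^d\,p(-1)\,.$$
\end{lemma}

\proof
The series~\eqref{eq:gamma} for $x^jq(x)$ is divisible by $t^j$, so it has no term of degree $k-1$. The series for $(x+2)^jp(x)$ is $2^jP(t)/(1+t)$, where $P(t)=(1-t)^{d-j}p(2t/(1-t))$. Here $P$ is a polynomial of degree at most $d-j\le k-1$. Hence the coefficient of $t^{k-1}$ in $P(t)/(1+t)$ equals $(-1)^{k-1}P(-1)=(-1)^{k-1}2^{d-j}p(-1)$.
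\qed

Let $X\subseteq\{0,1\}^m$ be closed downwards in the coordinatewise order. The subgraph of the $m$-cube induced by $X$ is a {\em daisy cube}~\cite{klavzar-2019}. We regard it as the cubical complex $D$ formed by all its subcubes. Let $W(x)=\sum_{u\in X}x^{w(u)}$, where $w(u)$ is the number of $1$s in $u$, that is, the distance of $u$ from the center $0^m$. Klav\v zar and Mollard proved that
\begin{equation}
\label{eq:daisy}
C_D(x)=W(x+1)\,.
\end{equation}
(The subcubes with top vertex $u$ contribute $(x+1)^{w(u)}$.)

Let $\sigma$ be a face of a cubical manifold $K\subseteq[0,1]^n$. The {\em star} $\St(\sigma)$ consists of the faces that contain $\sigma$ and of all their faces. It is a cone neighborhood of the midpoint of $\sigma$, and hence a ball. Its boundary $\partial\St(\sigma)$ is formed by those faces of the star that do not contain $\sigma$.

\begin{lemma}
\label{lem:star}
If $\sigma$ is a $j$-dimensional face of a $(d-1)$-dimensional cubical manifold $K\subseteq[0,1]^n$, then there is a polynomial $W$ of degree $d-1-j$ such that
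$$C_{\partial\St(\sigma)}(x)=(x+2)^j\,W(x+1)-x^j\,W(x)\,.$$
\end{lemma}

\proof
After applying a symmetry of the cube we have $\sigma=[0,1]^j\times\{0^{n-j}\}$. The faces of $K$ that contain $\sigma$ are then the products of $[0,1]^j$ with the subcubes spanned by $0^{n-j}$ and $u$, where $u$ runs through a downwards closed set $X$. If $D$ is the corresponding daisy cube and $W$ is as above, then these faces are counted by $x^jW(x)$. In particular, $\deg W=d-1-j$. Moreover $\St(\sigma)=[0,1]^j\times D$, which by~\eqref{eq:daisy} has the cube polynomial $(x+2)^jW(x+1)$.
\qed

The next operation is known as fissuring~\cite{babson-1997} and, in mesh generation, as pillowing~\cite{mitchell-1995}. For a single facet it is the capping from~\cite{jockusch-1993}. From now on $[0,1]^n$ is identified with the facet $[0,1]^n\times\{0\}$ of $[0,1]^{n+1}$.

\begin{definition}
Let $K\subseteq[0,1]^n$ be a cubical manifold, and let $H$ be a subcomplex of $K$ that is a manifold of the same dimension with boundary $\partial H$. The complex $K[H]\subseteq[0,1]^{n+1}$ is obtained from $K$ by deleting the faces of $H$ that are not in $\partial H$ and adding the {\em pillow} $(\partial H\times[0,1])\cup(H\times\{1\})$.
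\end{definition}

The pillow is a copy of $H$ with a collar attached. So there is a homeomorphism $K\to K[H]$ that maps $H$ onto the pillow and is the identity elsewhere. Counting faces we find that
\begin{equation}
\label{eq:pillow}
C_{K[H]}(x)=C_K(x)+(x+1)\,C_{\partial H}(x)\,.
\end{equation}

\begin{proposition}
\label{prp:free}
Let $d$ be even and let $K\subseteq[0,1]^n$ be a cubical manifold of dimension $d-1$. If $\sigma$ is a face of $K$ with $\dim\sigma>d/2$, then
$$g^c_{d/2}(K[\St(\sigma)])=g^c_{d/2}(K)\,.$$
\end{proposition}

\proof
Let $j=\dim\sigma$. By~\eqref{eq:pillow} and Lemma~\ref{lem:star}, the two cube polynomials differ by $(x+2)^jp(x)+x^jq(x)$, where $p(x)=(x+1)W(x+1)$ and $q(x)=-(x+1)W(x)$. We have $\deg p=d-j<d/2<j$ and $p(-1)=0$. Now apply Lemma~\ref{lem:gamma} and~\eqref{eq:g}.
\qed

\section{Cubical projective spaces}
\label{sec:projective}

Let $Z_d$ be the complex of all faces of $[0,1]^{d+1}$ that contain neither $0^{d+1}$ nor $1^{d+1}$. It is the intersection of two vertex-deleted cubes, that is, of two daisy cubes with opposite centers. By inclusion-exclusion,
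\begin{equation}
\label{eq:CZ}
C_{Z_d}(x)=(x+2)^{d+1}-2(x+1)^{d+1}+x^{d+1}\,.
\end{equation}
The points of $Z_d$ are the vectors $z$ with $\min_i z_i=0$ and $\max_i z_i=1$. Factoring out the line spanned by $(1,\ldots,1)$ therefore maps $Z_d$ homeomorphically onto the unit sphere of the norm $\max_i z_i-\min_i z_i$. So $Z_d$ is a $(d-1)$-sphere. It is the boundary of a zonotope, one of the polytopes classified in~\cite{blind-1995}. Under this homeomorphism the involution
$$\alpha(z_1,\ldots,z_{d+1})=(1-z_1,\ldots,1-z_{d+1})$$
becomes the antipodal map. Every face $\sigma$ of $Z_d$ has a constant coordinate, and so it is disjoint from $\alpha\sigma$.

\begin{lemma}
\label{lem:zonotope}
If $d$ is even, then $g^c_{d/2}(Z_d)=\binom{d}{d/2}$.
\end{lemma}

\proof
By~\eqref{eq:CZ}, the series~\eqref{eq:gamma} for $C_{Z_d}$ is
$$\frac{2^{d+1}(1+t^{d+1})}{1-t^2}-\frac{2(1+t)^d}{1-t}\,.$$
For $1\le k\le d$ its coefficient of $t^{k-1}$ equals $2^d(1-(-1)^k)-2\sum_{i<k}\binom{d}{i}$. Hence~\eqref{eq:g} yields $g^c_k(Z_d)=2^d-2\sum_{i<k}\binom{d}{i}$, and it remains to set $k=d/2$.
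\qed

The cell complex $Z_d/\alpha$ is not a cubical complex, because two of its cells can meet in two disjoint faces. This happens when antipodal vertices of $Z_d$ lie in two intersecting faces. Such vertices differ in $d+1$ coordinates, so one of the two faces has dimension larger than $d/2$. These are exactly the faces that Proposition~\ref{prp:free} allows us to remove, which leads to our main result.

\begin{theorem}
\label{thm:projective}
If $d\ge 4$ is even, then there is a cubical complex $M_d$ homeomorphic to $\mathbb{RP}^{d-1}$ such that
$$g^c_{d/2}(M_d)=\frac12\binom{d}{d/2}+(-1)^{d/2}\,2^{d-1}\,.$$
\end{theorem}

\proof
Write $Z=Z_d$. List the faces of $Z$ of dimension larger than $d/2$ as $\sigma_1,\alpha\sigma_1,\ldots,\sigma_r,\alpha\sigma_r$, in order of non-increasing dimension. Let $\pi$ denote the projection of $[0,1]^{d+1+2s}$ onto the first $d+1$ coordinates. We group the other $2s$ coordinates into consecutive pairs, and we extend $\alpha$ by letting it interchange the two coordinates of each pair. Then $\pi\alpha=\alpha\pi$.

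We construct cubical manifolds $K_s\subseteq[0,1]^{d+1+2s}$, $0\le s\le r$, with the following properties.
\begin{enumerate}
\item[(i)] $K_s$ is invariant under $\alpha$, and there is a homeomorphism $Z\to K_s$ that commutes with $\alpha$.
\item[(ii)] The faces of $Z$ missing from $K_s$ are precisely $\sigma_1,\alpha\sigma_1,\ldots,\sigma_s,\alpha\sigma_s$.
\item[(iii)] If $F$ is a face of $K_s$, then $\pi(F)$ is a face of $Z$.
\item[(iv)] If $w$ is a vertex of $K_s$ that is not in $Z$, then there is a single face of $Z$ that contains $\pi(F)$ for all faces $F$ of $K_s$ with $w\in F$.
\end{enumerate}
If a face $F$ of $K_s$ contains a vertex of $Z$, then none of the last $2s$ coordinates is constantly $1$ on $F$, and so $\pi(F)$ is a face of $F$. Thus (iii) implies:
\begin{enumerate}
\item[(v)] If a face $F$ of $K_s$ contains a vertex of $Z$, then $\pi(F)$ is a face of both $Z$ and $K_s$.
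\end{enumerate}

The complex $K_0=Z$ has these properties. Suppose that $K_s$ has been constructed, where $s<r$, and let $\sigma=\sigma_{s+1}$. By (ii), $\sigma$ and $\alpha\sigma$ are faces of $K_s$, while no face of $Z$ of larger dimension is. If $F$ is a face of $K_s$ that contains $\sigma$, then $\pi(F)$ contains $\sigma$, and so $\pi(F)=\sigma$ by (v). Hence $\pi$ maps $\St(\sigma)$ onto $\sigma$, and likewise $\St(\alpha\sigma)$ onto $\alpha\sigma$. In particular, these two stars are disjoint, and the pillow on one of them does not affect the other. We set
$$K_{s+1}=K_s[\St(\sigma)][\St(\alpha\sigma)]\,.$$

The two pillows use the two new coordinates and are interchanged by $\alpha$. Choosing the homeomorphisms from the stars onto the pillows symmetrically, we get (i). The deleted faces are those that contain $\sigma$ or $\alpha\sigma$. The only faces of $Z$ among them are $\sigma$ and $\alpha\sigma$, which gives (ii). Every new face arises from a face $G$ of one of the stars as $G\times\{1\}$ or $G\times[0,1]$, and it projects onto $\pi(G)$. This gives (iii). A new vertex lies only in faces of its own pillow, and these all project into $\sigma$ or all into $\alpha\sigma$. If an old vertex lies in a new face, then this face is of the form $G\times[0,1]$ and the vertex lies in $G$. So no new projections occur at an old vertex, and (iv) holds as well.

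Let $K=K_r$. We claim that
\begin{equation}
\label{eq:far}
\mbox{if $F,G\in K$ and $F\cap G\ne\emptyset$, then $F\cap\alpha G=\emptyset$.}
\end{equation}
Suppose to the contrary that there are vertices $w\in F\cap G$ and $v\in F\cap\alpha G$. Then $\pi(v)\in\pi(F)$ and $\alpha\pi(v)\in\pi(G)$, and these two vertices differ in $d+1$ coordinates. If $w$ is not in $Z$, then by (iv) they lie in a common face of $Z$, which is impossible. If $w$ is in $Z$, then by (v) and (ii) the faces $\pi(F)$ and $\pi(G)$ have dimension at most $d/2$. Both contain $w$, so $\pi(v)$ and $\alpha\pi(v)$ differ in at most $d$ coordinates. This contradiction proves~\eqref{eq:far}.

Identify each vertex $v$ of $K$ with $\alpha v$, let $\overline F$ be the image of a face $F$, and set $M_d=\{\overline F: F\in K\}$. By~\eqref{eq:far} with $G=F$, the map $F\to\overline F$ is a bijection. For any two faces, $\overline F\cap\overline G$ is the image of $(F\cap G)\cup(F\cap\alpha G)$, and by~\eqref{eq:far} at most one of these two sets is nonempty. Hence $\overline F\cap\overline G$ is empty or is the image of a face of $F$. It also follows that $\overline G\subseteq\overline F$ holds if and only if $G\subseteq F$ or $\alpha G\subseteq F$. Therefore $M_d$ is a cubical complex whose faces correspond to the pairs $\{F,\alpha F\}$. As a space it is $K/\alpha$, which is $\mathbb{RP}^{d-1}$ by (i).

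Finally, let $k=d/2$. Proposition~\ref{prp:free} and Lemma~\ref{lem:zonotope} give $g^c_k(K)=\binom{d}{k}$. Since $C_{M_d}=\frac12C_K$, it follows from~\eqref{eq:g} that
$$g^c_k(M_d)=(-1)^k2^d+\frac12\left(\binom{d}{k}-(-1)^k2^d\right)=\frac12\binom{d}{k}+(-1)^k2^{d-1}\,.$$
\qed

A real projective space of odd dimension has the homology of a sphere over every field of characteristic other than $2$. Since $\binom{d}{d/2}<2^d$, we obtain the answer to Stanley's question.

\begin{corollary}
\label{cor:stanley}
If $d\ge 6$ and $d\equiv 2 \pmod 4$, then $M_d$ is Gorenstein* over every field of characteristic other than $2$, and $h^c_{d/2}(M_d)<h^c_{d/2-1}(M_d)$.
\end{corollary}

The case $d=6$ can be checked by hand. The sphere $Z_6$ has $42$ faces of dimension $5$, for which $W(x)=1$, and $210$ faces of dimension $4$, for which $W(x)=1+2x$. The face numbers below follow from~\eqref{eq:CZ}, \eqref{eq:pillow}, and Lemma~\ref{lem:star}.

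\begin{center}
\begin{tabular}{l|rrrrrr}
 & $f_0$ & $f_1$ & $f_2$ & $f_3$ & $f_4$ & $f_5$\\ \hline
$Z_6$ & 126 & 434 & 630 & 490 & 210 & 42\\
increase per $5$-face & 32 & 112 & 160 & 120 & 50 & 10\\
increase per $4$-face & 48 & 176 & 264 & 208 & 90 & 18\\ \hline
$M_6$ & 5775 & 21049 & 31395 & 24605 & 10605 & 2121
\end{tabular}
\end{center}

\noindent
For $d=6$, equation~\eqref{eq:g} reads
\begin{equation}
\label{eq:g3}
g^c_3=22f_0-12f_1+4f_2-64\,,
\end{equation}
so that $g^c_3(Z_6)=20$ and $g^c_3(M_6)=-22$. The whole cubical $h$-vector of $M_6$ is
$$(32,\ 5743,\ 7480,\ 7458,\ 7480,\ 5743,\ 32)\,.$$

\section{Counterexamples for every even $d\ge 6$}
\label{sec:all-even}

When $d$ is divisible by $4$, the number in Theorem~\ref{thm:projective} is positive. In the other cases the violation of~\eqref{eq:glb} is smaller than $2^{d-1}$. Both limitations can be removed, and the remainder of the paper is devoted to showing this.

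\begin{theorem}
\label{thm:all-even}
If $d\ge 6$ is even, then $g^c_{d/2}$ is unbounded from below on the $\Zh$-spheres of dimension $d-1$.
\end{theorem}

We use a cubical version of the spinning construction from topology. Let $F$ be a facet of a cubical manifold $K$, and let $K^\circ=K\setminus\{F\}$. Suppose that $Y$ and $L$ are cubical manifolds and that $L$ contains a copy of $Y\times F$ as a subcomplex of full dimension. To {\em substitute $K$ into $L$ along $Y$} means to delete from $L$ the faces $G\times F$, $G\in Y$, and to attach a new copy of $Y\times K^\circ$ along $Y\times\partial F$. If $Y$ is a point, this is a connected sum of $K$ and $L$.

\begin{lemma}
\label{lem:substitution}
Let $K$ and $L$ be $\Zh$-spheres, where $\dim K=d-1\ge 2$, and let $L'$ be obtained by substituting $K$ into $L$ along an $s$-dimensional cubical manifold $Y$. Then $L'$ is a $\Zh$-sphere, and for $s+2\le k\le d-1$ we have
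$$g^c_k(L')=g^c_k(L)+\sum_{i=0}^{s}h^{sc}_i(Y)\,g^c_{k-i}(K)\,.$$
\end{lemma}

\proof
The deleted faces are the interior faces of the full-dimensional submanifold $Y\times F$, so the remaining faces of $L$ form a subcomplex $L^\circ$. A face $G\times G'$ of $Y\times K^\circ$ meets the vertex set of $L^\circ$ in $G\times(G'\cap F)$, which is empty or a face of $Y\times\partial F$. Its intersection with any face of $L^\circ$ is therefore empty or a face of $Y\times\partial F$. Hence $L'=L^\circ\cup(Y\times K^\circ)$ is a cubical complex.

Both $Y\times F$ and $Y\times K^\circ$ are manifolds with the collared boundary $Y\times\partial F$, so $L'$ is a closed manifold. Fix a field of characteristic other than $2$. Over this field $K^\circ$ is acyclic, being a homology sphere with an open ball removed. Since $F$ is contractible, the identity of $\partial F$ extends to a map $K^\circ\to F$, and this map is an isomorphism in homology. It induces a map $L'\to L$ that is the identity on $L^\circ$. By the K\"unneth formula and the Mayer--Vietoris sequence, the latter map is also an isomorphism in homology. So $L'$ is a $\Zh$-sphere.

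We have $C_{L'}=C_L+C_Y\cdot R$, where $R(x)=C_K(x)-(x+2)^{d-1}-x^{d-1}$. For $2\le l\le d-1$, Lemma~\ref{lem:gamma} with $j=d-1$ and~\eqref{eq:g} give
$$\gamma_{d,l}(R)=\gamma_{d,l}(C_K)+(-1)^l2^d=g^c_l(K)\,.$$
Moreover, by~\eqref{eq:gamma},
$$\sum_{k\ge 1}\gamma_{d+s,k}(C_Y\cdot R)\,t^{k-1}=h^{sc}_Y(t)\sum_{l\ge 1}\gamma_{d,l}(R)\,t^{l-1}\,.$$
The formula follows by comparing the coefficients of $t^{k-1}$ and applying~\eqref{eq:g} to $L$ and $L'$.
\qed

\begin{corollary}
\label{cor:six}
The values of $g^c_3$ on the $\Zh$-spheres of dimension $5$ are precisely the even integers.
\end{corollary}

\proof
All the values are even by~\eqref{eq:g3}. By Lemma~\ref{lem:substitution} with $s=0$, a connected sum of $a$ copies of $Z_6$ and $b$ copies of $M_6$ has $g^c_3=20a-22b$. Every even integer can be written in this way with $a,b\ge 1$.
\qed

To raise the dimension we substitute along a surface whose vertices have large degree. For $n\ge 3$ let $Y_n\subseteq[0,1]^n$ consist of the squares whose two free coordinates are consecutive modulo $n$, together with their faces. It contains all the edges of $[0,1]^n$, and each of its vertex links is an $n$-cycle. So $Y_n$ is a connected closed surface with $2^n$ vertices, $n2^{n-1}$ edges, and $n2^{n-2}$ squares. Consequently,
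\begin{equation}
\label{eq:surface}
h^{sc}_{Y_n}(t)=2^n\big(1+(n-2)t+t^2\big)\,.
\end{equation}
These surfaces go back to Coxeter~\cite{coxeter-1937}. The following lemma is essentially the $3$-dimensional case of the construction of Babson, Billera, and Chan~\cite{babson-1997}, see also~\cite{joswig-2007}. We include its short proof.

\begin{lemma}
\label{lem:ball}
If $n\ge 3$, then there is a cubical $3$-ball that contains $Y_n\times[0,1]$ as a subcomplex.
\end{lemma}

\proof
It suffices to find a cubical $3$-sphere $\Sigma_n\subseteq[0,1]^{n+1}$ that contains $Y_n\times[0,1]$, since we can then delete a facet outside this subcomplex. For $\Sigma_3$ we take the boundary of $[0,1]^4$. Suppose that $\Sigma_n$ is given. Omitting the last coordinate maps every face of $Y_{n+1}$ to a face of $Y_n$, so that $Y_{n+1}\subseteq Y_n\times[0,1]\subseteq\Sigma_n$. Being a connected closed surface in a $3$-sphere, $Y_{n+1}$ bounds a subcomplex $H$ of $\Sigma_n$ that is a $3$-manifold. The sphere $\Sigma_{n+1}=\Sigma_n[H]$ contains $Y_{n+1}\times[0,1]$.
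\qed

\noindent{\bf Proof (of Theorem~\ref{thm:all-even}).}
For $d=6$ the assertion follows from Corollary~\ref{cor:six}. Let $d=2k\ge 6$ and let $K$ be a $\Zh$-sphere of dimension $d-1$ with $g^c_k(K)<0$. We prove the assertion for $d+2$.

Let $n\ge 3$, let $B$ be the ball from Lemma~\ref{lem:ball}, and let $L$ be the boundary of $B\times[0,1]^{d-1}$. Then $L$ is a cubical sphere of dimension $d+1$ and
$$C_L(x)=(x+2)^{d-1}C_B(x)-x^{d-1}\big(C_B(x)-C_{\partial B}(x)\big)\,.$$
Here $\deg C_B=3<k+1\le d-1$, and $C_B(-1)=1$ is the Euler characteristic of $B$. So Lemma~\ref{lem:gamma} gives $\gamma_{d+2,k+1}(C_L)=(-1)^k2^{d+2}$, and hence $g^c_{k+1}(L)=0$ by~\eqref{eq:g}.

The sphere $L$ contains $B\times[0,1]^{d-2}\times\{0\}$, and therefore a copy of $Y_n\times[0,1]^{d-1}$. Let $L'$ be obtained by substituting $K$ into $L$ along $Y_n$. By Lemma~\ref{lem:substitution} and~\eqref{eq:surface}, $L'$ is a $\Zh$-sphere of dimension $d+1$ with
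$$g^c_{k+1}(L')=2^n\big(g^c_{k+1}(K)+(n-2)\,g^c_k(K)+g^c_{k-1}(K)\big)\,.$$
As $K$ is fixed and $g^c_k(K)<0$, this tends to $-\infty$ when $n\to\infty$.
\qed

\end{document}
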